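\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title{A Dirac Threshold for Two Distinct Eigenvalues\\ and the Spectra of Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of order $n$ and minimum degree $\delta$ in which any two
large vertex sets are joined with positive density. We prove that every
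spectrum with multiplicities at most $\delta-o(n)$ is realized by a matrix
with graph $G$ and the strong spectral property (SSP). The bound is
asymptotically best possible. An arbitrary graph acquires the same property
after the addition of $O(n)$ edges. In particular, minimum degree
$(1/2+\varepsilon)n$ forces $q(G)=2$ even when $c(\varepsilon)n^2$ edges are
missing, and $1/2$ cannot be lowered. Without any density hypothesis, we show
that minimum degree $(4/5+\varepsilon)n$ forces an SSP realization with two
eigenvalues, whereas $2n/3-2$ does not. The proofs combine irreducible
families of isospectral matrices, a rank criterion for enlarging them, and a
random doubling construction.
\end{abstract}

\noindent\textbf{Keywords.}
inverse eigenvalue problem, minimum degree, strong spectral property,
orthogonal projectors, regularity lemma

\par\noindent\textbf{Mathematics Subject Classification (2020).}
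05C50, 15A18, 15A29, 05C35

\section{Introduction}\label{sec:intro}
A graph prescribes which off-diagonal entries of a real symmetric matrix are
nonzero, and its inverse eigenvalue problem is to describe the spectra of
these matrices. The difficulty lies in repeated eigenvalues. The extreme
case is $q(G)=2$, where $q(G)$ is the least possible number of distinct
eigenvalues. For a graph with an edge, this means that $G$ is the pattern of
an orthogonal projector.

Fallat and Mojallal~\cite{FM23} and Barrett et al.~\cite{BF26} asked how dense
a graph must be to force $q(G)=2$. Nguyen~\cite{Ng26} proved their conjecture
that $n-3$ missing edges are always harmless. With $n-2$ missing edges one can
give two nonadjacent vertices a unique common neighbor, which prevents
$q(G)=2$. This obstruction is local, and it disappears once the minimum degree
reaches $n/2$. A count of parameters points to the same value, since
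projectors of rank $n/2$ depend on $n^2/4$ parameters, enough for about half
of the entries to vanish. One is led to look for an analogue of Dirac's
theorem and, more generally, to ask whether the minimum degree governs all
multiplicities at once.

\paragraph{Our contributions}
First, we answer both questions asymptotically for graphs with no large sparse
pair of vertex sets. This class contains all graphs with $o(n^2)$ missing
edges and all dense quasirandom graphs. Every spectrum with multiplicities at
most $\delta-o(n)$ is realized with SSP. For an arbitrary graph the same holds
after $O(n)$ edges are added. Both the multiplicity bound and the order of the
number of added edges are optimal.

Second, we show that the exact analogue of Dirac's theorem fails for SSP
realizations of unrestricted graphs. Their minimum degree threshold lies
between $2n/3$ and $4n/5$. We do not determine its value.

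\subsection{The main results and notation}
For a graph $G$ with vertex set $V$ and order $n$, let $\cS(G)$ consist of the
real symmetric matrices $A$ such that, for $u\ne v$, the entry $A_{uv}$ is
nonzero exactly when $uv$ is an edge. Such a matrix has the \emph{strong
spectral property} if it commutes with no nonzero symmetric matrix that
vanishes on the diagonal and on the edges. We say that $G$ \emph{strongly
realizes} a multiset $\Lambda$ of $n$ real numbers if some SSP matrix in
$\cS(G)$ has spectrum $\Lambda$. We write $N(u)$ for the neighborhood of $u$
and $A[S,T]$ for the submatrix with rows $S$ and columns $T$.

\begin{definition}[Dense graphs]
The graph $G$ is \emph{$(\gamma,d)$-dense} if any two disjoint sets $X,Y$ of at
least $\gamma n$ vertices each are joined by at least $d|X||Y|$ edges.
\end{definition}

\begin{theorem}[Multiplicities up to the minimum degree]\label{thm:main}
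For all $\varepsilon,d>0$ there are $\gamma,C,n_0>0$ such that the following
holds for every graph $G$ of order $n\ge n_0$ and minimum degree $\delta$.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is $(\gamma,d)$-dense, then $G$ strongly realizes every multiset
of $n$ real numbers whose multiplicities are at most $\delta-\varepsilon n$.
\item In every case, one can add at most $Cn$ edges to $G$ so that the
resulting graph strongly realizes all these multisets.
\end{enumerate}
\end{theorem}

A graph with at most $\gamma^2n^2/2$ missing edges is $(\gamma,1/2)$-dense.
Applying (i) with $\varepsilon/2$ therefore gives the following.

\begin{corollary}[Dirac threshold]\label{cor:dirac}
Let $\varepsilon,d>0$. There are $\gamma,c>0$ such that every sufficiently
large graph with $\delta\ge(1/2+\varepsilon)n$ that is $(\gamma,d)$-dense, or
has at most $cn^2$ missing edges, is the graph of an SSP projector of rank
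$\lfloor n/2\rfloor$. In particular, it has $q(G)=2$.
\end{corollary}

\begin{theorem}[Unrestricted graphs]\label{thm:general}
For every $\varepsilon>0$, every sufficiently large graph with
$\delta\ge(4/5+\varepsilon)n$ is the graph of an SSP projector of rank
$\lfloor n/2\rfloor$. For every $n\ge6$ divisible by $3$, there is a graph with
$\delta=2n/3-2$ that has no SSP matrix with two distinct eigenvalues.
\end{theorem}

We build the matrix from pieces of bounded order, called cells. A vertex can be
attached to the part already built if no eigenvector vanishes on its
neighborhood. Sections~\ref{sec:families} and~\ref{sec:slack} show how to
attach a cell while keeping this property for the other vertices. A single
cell has the property only for most vertices, and
Section~\ref{sec:doubling} produces a small sum of cells that has it for all
of them. The cells are constructed in Sections~\ref{sec:cliques}
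and~\ref{sec:joins}. Section~\ref{sec:proof} proves the positive results, and
Section~\ref{sec:sharp} gives the obstructions.

\section{Related work and positioning}\label{sec:related}
Barrett et al.~\cite{BF26} obtained $q(G)=2$ when at most $n-3$ edges are
missing and the complement is bipartite. Nguyen~\cite{Ng26} removed
bipartiteness by completing a Gram representation to a tight frame and then
attaching vertices by transversality. Other dense graphs with $q=2$ come from
joins~\cite{MS16,LOS22}. These results require either a linear number of
missing edges or a special global structure. Corollary~\ref{cor:dirac} allows
nearly half of all pairs to be nonadjacent.

For a single eigenvalue, Lov\'asz, Saks, and Schrijver~\cite{LSS} showed that
multiplicity equal to the connectivity is attainable, and Hall~\cite{Hall}
replaced connectivity by minimum degree. Theorem~\ref{thm:main} is an
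asymptotic counterpart in which all eigenvalues have this multiplicity
simultaneously and take prescribed values.

The SSP and its interpretation as transversality are due to Barrett et
al.~\cite{SSP17}. The perturbation in Lemma~\ref{lem:sum} is an instance of
the Matrix Liberation Lemma~\cite{Minors}, which Lin, Oblak, and
\v{S}migoc~\cite{Lib} applied to direct sums with common eigenvalues and
generic eigenspaces. The idea of exchanging vertices while staying on one
irreducible variety comes from~\cite{LSS}; Gortler and Theran~\cite{GT} gave
an algebraic treatment. The sampling in Lemma~\ref{lem:joincells} is a form of
dependent random choice~\cite{FS}. The main new ingredients are the extension
criterion of Lemma~\ref{lem:extend} and the doubling construction.

\section{Transversal families and direct sums}\label{sec:families}
Fix $G$. For $U\subseteq V$, let $L(U)$ be the space of complex symmetric
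matrices indexed by $U$ that vanish on the \emph{nonedges}, that is, on the
pairs of distinct nonadjacent vertices. For a multiset $\Lambda$ of $|U|$ real
numbers, let $\cO=\cO(U,\Lambda)$ be the set of diagonalizable complex
symmetric matrices with spectrum $\Lambda$. It is a closed orbit of the complex
special orthogonal group, hence a smooth irreducible variety.

The spectral projectors $\Pi_\mu(A)$ are polynomial functions of $A\in\cO$.
The tangent space $T_A\cO$ consists of the symmetric $Z$ with
$\Pi_\mu(A)Z\Pi_\mu(A)=0$ for all $\mu$. Its annihilator under the trace form
consists of the symmetric matrices commuting with $A$. We call
$A\in\cO\cap L(U)$ \emph{transversal} if it commutes with no nonzero symmetric
matrix supported on the nonedges. Equivalently, $T_A\cO+L(U)$ contains all
symmetric matrices.

\begin{definition}[Families]
A \emph{family} on $U$ is an irreducible component of some
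$\cO(U,\Lambda)\cap L(U)$ that contains a real transversal matrix. It is
\emph{full} if no entry corresponding to an edge vanishes identically on it.
A property holds \emph{generically} if it holds on a nonempty Zariski open
subset.
\end{definition}

We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item A transversal matrix $A$ is a smooth point of $\cO\cap L(U)$, with tangent
space $T_A\cO\cap L(U)$. It lies on exactly one component, and this component
contains every irreducible subset of $\cO\cap L(U)$ through $A$.
\item Near a real transversal matrix, the real points of a family form a
manifold of full dimension. They are therefore Zariski dense in the family.
\item A lower bound on the rank of a matrix depending polynomially on $A$ holds
generically as soon as it holds at one point.
\end{enumerate}
Transversality is a condition of the type in (F3). So is the statement that no
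$\lambda$-eigenvector vanishes on a set $Y$, since it says that
$\Pi_\lambda(A)[Y,U]$ has rank equal to the multiplicity of $\lambda$. By (F2),
\emph{a full family on $V$ contains an SSP matrix in $\cS(G)$}.

\begin{definition}[Control]
A family $\cA$ on $U$ \emph{controls} a vertex $u\in V$ if, for generic
$A\in\cA$ and every $v\in V$, no eigenvector of $A$ vanishes on
$(N(u)\cap U)\setminus\{v\}$.
\end{definition}

\begin{lemma}[Diagonal criterion]\label{lem:diag}
If $\cA$ contains all diagonal matrices with its spectrum, then it controls
every $u$ for which $|N(u)\cap U|$ exceeds the largest multiplicity.
\end{lemma}
\begin{proof}
Given $\lambda$ and $v$, place all copies of $\lambda$ on
$(N(u)\cap U)\setminus\{v\}$ and apply (F3).
\end{proof}

\begin{lemma}[Sums of families]\label{lem:sum}
Let $\cA,\cB$ be families on disjoint sets $U,W$. Suppose that $\cB$ contains a
diagonal matrix and that $\cA$ controls every vertex of $W$.
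\begin{enumerate}[label=(\roman*)]
\item The generic direct sum $A\oplus B$ is transversal. Hence a unique family
$\cA*\cB$ contains all these direct sums, and $\cA*\cB=\cB*\cA$ when both are
defined.
\item If $\cA$ and $\cB$ are full, so is $\cA*\cB$.
\item A vertex controlled by both $\cA$ and $\cB$ is controlled by $\cA*\cB$.
\item Let $\cB'$ be a family on a third disjoint set, all of whose vertices are
controlled by $\cA$ and by $\cB$. If $\cB'$ contains a diagonal matrix, then
$(\cA*\cB)*\cB'=\cA*(\cB*\cB')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A,B$ be transversal. A symmetric matrix supported on the nonedges and
commuting with $A\oplus B$ has zero diagonal blocks, and its off-diagonal block
$X$ satisfies $AX=XB$. Consider this last equation with $A$ generic and $B$
diagonal. Column $w$ of $X$ lies in an eigenspace of $A$ and vanishes on
$N(w)\cap U$, so $X=0$. By (F3), the equation forces $X=0$ for generic $(A,B)$.
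Now (F1) and (F2) give (i).

By the definition of control, the argument still works when one edge $e$
between $U$ and $W$ is deleted. Thus, at a generic direct sum, the symmetric
matrix unit at $e$ is the sum of a vector tangent to $\cO$ and a matrix in
$L(U\cup W)$ that vanishes at $e$. This vector is tangent to $\cA*\cB$ and is
nonzero at $e$. Edges inside $U$ or $W$ are already nonzero at generic direct
sums. This proves (ii).

For (iii), apply (F3) at a generic direct sum. In (iv), both sides are defined
by (iii), and both contain the generic $A\oplus B\oplus B'$. This matrix is
transversal, by the first paragraph applied to each off-diagonal block.
\end{proof}

A single vertex carrying an eigenvalue is a full family. Forming its sum with
$\cA$ will be called \emph{adding the vertex}.

\section{Slack and the extension lemma}\label{sec:slack}
From now on, all eigenvalues lie in a fixed finite set $\Sigma$. Let $\cA$ be a
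family on $U$, with multiplicities $m_\lambda\ge0$ for $\lambda\in\Sigma$. For
$w,u\in V$, put $S=U\setminus N(w)$ and $T=U\setminus N(u)$. With $A\in\cA$
generic, define the \emph{slack}
\[
 \sigma(\cA;w,u)=\min_{\lambda\in\Sigma}
 \bigl(|U|-m_\lambda-|S|-|T|+\rank (A-\lambda I)[S,T]\bigr).
\]
The definition and (F3) give
\begin{equation}\label{eq:super}
 \sigma(\cA;w,u)\ge-2|U|,\qquad
 \sigma(\cA*\cB;w,u)\ge\sigma(\cA;w,u)+\sigma(\cB;w,u).
\end{equation}

The next lemma preserves control of $u$ even if the new summand contains no
neighbor of $u$.

\begin{lemma}[Extension]\label{lem:extend}
Under the hypotheses of Lemma~\ref{lem:sum}, suppose that $\cA$ controls $u$
and that $\sigma(\cA;w,u)>|W|$ for every $w\in W$. Then $\cA*\cB$ controls $u$.
\end{lemma}
\begin{proof}
Fix $\lambda\in\Sigma$ and $v\in V$, and put $Y=(N(u)\cap U)\setminus\{v\}$ and
$T=U\setminus Y$. By (F3), it suffices to find one matrix in $\cA*\cB$ with no
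$\lambda$-eigenvector vanishing on $Y$. Choose a generic real $A\in\cA$ and a
diagonal $D\in\cB$. Put $M=A-\lambda I$ and $E=\ker M$, and let
\[
 \pi:\im M\longrightarrow \im M/M(\R^T)
\]
be the quotient map.

\smallskip\noindent\emph{Step 1: a direction at $D$.}
For $w\in W$, put $S=U\setminus N(w)$, and let $H_w$ be the space of vectors in
$\im M=E^\perp$ that vanish on $S$. Then $\dim H_w\ge|U|-|S|-m_\lambda$. An
element of $H_w\cap\ker\pi$ has the form $My$ with $y\in\R^T$ and $M[S,T]y=0$.
Therefore
\[
 \dim\pi(H_w)\ge|U|-|S|-m_\lambda-|T|+\rank M[S,T]
 \ge\sigma(\cA;w,u)-1\ge|W|.
\]
For the vertices $w$ with $D_{ww}=\lambda$, we can thus choose $b_w\in H_w$
with linearly independent images under $\pi$. Let $Z_0$ be the $U\times W$
matrix with these columns and with all other columns zero.

\smallskip\noindent\emph{Step 2: moving to a transversal point.}
Consider the pairs $(B,Z)$ in which $B\in\cB$, the complex $U\times W$ matrix
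$Z$ is supported on the edges, and
\begin{equation}\label{eq:tangent}
 \Pi_\mu(A)\,Z\,\Pi_\mu(B)=0\qquad\text{for all }\mu.
\end{equation}
This linear system in $Z$ has rank at most $\sum_\mu m_\mu(A)m_\mu(B)$.
Equality holds at $B=D$, because $\cA$ controls the vertices of $W$. Over the
open subset of $\cB$ where equality holds, the pairs form a vector bundle,
whose total space is irreducible.

The condition that $\pi Z$ is injective on $\ker(B-\lambda I)$ is open on this
bundle, and it holds at $(D,Z_0)$. By (F2), it holds for some pair with $B$
real and $A\oplus B$ transversal. Since the system is then real, we can take
$Z$ real as well.

\smallskip\noindent\emph{Step 3: perturbation.}
By \eqref{eq:tangent} and (F1), there is a smooth real curve $C(\tau)$ in
$\cA*\cB$ with
\[
 C(0)=A\oplus B,\qquad C'(0)=\begin{bmatrix}0&Z\\Z^\top&0\end{bmatrix}.
\]
Choose a smoothly varying basis $x_i(\tau),f_j(\tau)$ of
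$\ker(C(\tau)-\lambda I)$ that starts from a basis $x_i$ of $E$ and a basis
$f_j$ of $\ker(B-\lambda I)$. Put $y_j=f_j'(0)|_U$. Differentiating the
eigenvector equation gives $My_j=-Zf_j$.

As $\tau\to0$, the vectors $x_i(\tau)|_Y$ and $\tau^{-1}f_j(\tau)|_Y$ tend to
$x_i|_Y$ and $y_j|_Y$. These limits are independent. Indeed, suppose that
$x+\sum c_jy_j$ vanishes on $Y$, where $x\in E$. Applying $M$ gives
$Z\sum c_jf_j\in M(\R^T)$, so all $c_j$ are zero. Then $x=0$, since $\cA$
controls $u$. Hence $C(\tau)$ has the required property for small $\tau\ne0$.
\end{proof}

\section{A doubling construction}\label{sec:doubling}
Fix integers $t\ge g\ge1$ and put
\begin{equation}\label{eq:constants}
 \beta=\frac{g}{40t},\qquad 0<\eta\le\frac{16^{-1/\beta}}{64t}.
\end{equation}

\begin{definition}[Cell systems]
A \emph{cell} is a full family on $t$ vertices that contains a diagonal matrix,
together with a division of $V$ into \emph{good} and \emph{bad} vertices. It is
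required to control every good vertex and to have slack at least $g$ for any
two good vertices. A \emph{cell system} is a random cell such that each fixed
vertex is bad with probability at most $\eta$ and belongs to the cell with
probability at most $n^{-1/2}$.
\end{definition}

Suppose that $\cA$ is an iterated sum of $r$ cells, and that $w$ or $u$ is bad
for at most $4\beta r$ of them. Then \eqref{eq:super} gives
\begin{equation}\label{eq:cells}
 \sigma(\cA;w,u)\ge(1-4\beta)gr-8\beta tr\ge0.7\,gr.
\end{equation}

\begin{proposition}[A sum controlling every vertex]\label{prop:seed}
If $n$ is large in terms of $t$, every cell system yields a full family that is
an iterated sum of $s$ cells, where $(\log_2n)^2\le s\le2(\log_2n)^2$, such that
every vertex of $G$ is controlled by the family and is bad for at most
$\beta s$ of its cells.
\end{proposition}
\begin{proof}
We define \emph{blocks}, whose sizes are powers of two. A block of size one is
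a cell. A vertex is \emph{typical} for a block of size $s$ if it is controlled
by the block and is bad for at most $\beta s$ of its cells. Two blocks
$\cB,\cB'$ of size $s$ \emph{fit} if their vertex sets are disjoint and every
vertex of each is typical for the other. In that case $\cB*\cB'=\cB'*\cB$ is a
block of size $2s$.

Induction and Lemma~\ref{lem:sum} give the following properties of a block
$\cB$ of size $s$.
\begin{enumerate}[label=(\alph*)]
\item It is full and contains a diagonal matrix.
\item Each of its vertices is bad for at most $\beta s$ of its other cells.
\item If a family $\cA$ on a disjoint set controls the vertices of $\cB$, then
$\cA*\cB$ is obtained from $\cA$ by adding the cells of $\cB$ one at a time. At
each step, the current family controls the vertices of the next cell.
\end{enumerate}

\smallskip\noindent\emph{Claim.}
Suppose that $\cB,\cB'$ fit, that $u$ is typical for $\cB$, and that $u$ is bad
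for at most $\beta s$ cells of $\cB'$. Then $u$ is typical for $\cB*\cB'$.

Only control needs proof. Add the cells of $\cB'$ to $\cB$ as in (c). If $u$ is
good for the next cell, Lemma~\ref{lem:sum}(iii) preserves control. Otherwise
$\beta s\ge1$. Let $w$ be a vertex of that cell. Each of $u,w$ is bad for at
most $2\beta s$ cells of the current family; for $w$ this follows from the
definition of fitting and from (b). By \eqref{eq:cells}, their slack is at
least $0.7gs\ge28t$, so Lemma~\ref{lem:extend} applies. This proves the claim.

\smallskip
Let $\cB_1$ be the random cell. Obtain $\cB_{2s}$ as the sum of two independent
copies of $\cB_s$, conditioned on their fitting. Let $b_s(u)$ count the cells
of $\cB_s$ for which $u$ is bad. We show that, for every $u$ and every power of
two $s\le2(\log_2n)^2$,
\begin{equation}\label{eq:induct}
\begin{gathered}
 \Pr(u\text{ belongs to }\cB_s)\le s^2n^{-1/2},\qquad
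 \mathbb E\,\eta^{-b_s(u)}\le\tfrac12\,4^s,\\
 \Pr(u\text{ is not typical for }\cB_s)\le\frac{2^{-s}}{16t}.
\end{gathered}
\end{equation}
These bounds hold for $s=1$. Given them for $s$, two independent copies fail to
fit with probability at most
\[
 2ts\cdot\frac{2^{-s}}{16t}+ts\cdot s^2n^{-1/2}\le\frac12.
\]
Conditioning therefore at most doubles the expectation of a nonnegative
variable. This gives the first two bounds for $2s$.

Put $j=\lfloor\beta s\rfloor+1$. Markov's inequality and \eqref{eq:constants}
give
\[
 \Pr\bigl(b_s(u)>\beta s\bigr)\le\tfrac12\,4^s\eta^j\le\frac{4^{-s}}{128t}.
\]
By the claim, if $u$ is not typical for the sum, then either it is typical for
neither copy or it is bad for more than $\beta s$ cells of one copy. The
conditional probability of this is at most
\[
 2\Bigl(\frac{4^{-s}}{256t^2}+\frac{2\cdot4^{-s}}{128t}\Bigr)
 \le\frac{4^{-s}}{16t}.
\]
This proves \eqref{eq:induct}. For $s\ge(\log_2n)^2$, a union bound shows that
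with positive probability every vertex is typical for $\cB_s$.
\end{proof}

\section{Cells from cliques}\label{sec:cliques}
\begin{lemma}[Clique cells]\label{lem:clique}
Let $K$ be a clique of order $t$, and let $\Lambda$ have multiplicities at most
$a<t$. Declare $u$ good if $|N(u)\cap K|\ge a+g$. Then $\cO(K,\Lambda)$ is a
cell.
\end{lemma}
\begin{proof}
Every member is transversal, and all diagonal matrices with spectrum $\Lambda$
are members. The family is full, because any edge can carry a nondiagonal
block of order two with two distinct eigenvalues from $\Lambda$. Control
follows from Lemma~\ref{lem:diag}.

For the slack, let $S,T\subseteq K$ satisfy $k=|S|\le|T|\le t-a-g$, and fix
$\lambda$. Choose $T'\subseteq T$ of size $k$, and put $j=|S\cap T'|$. Place
eigenvalues different from $\lambda$ on $S\cap T'$. There remain
$t-j\ge2(k-j)$ eigenvalues, and each value occurs at most
$a\le(t-j)-(k-j)$ times. They therefore contain $k-j$ disjoint pairs of unequal
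values. Match $S\setminus T'$ with $T'\setminus S$, and put a nondiagonal block
with one such pair of eigenvalues on each matching edge. Complete the matrix
diagonally.

For the resulting $B$, the matrix $(B-\lambda I)[S,T']$ has exactly one nonzero
entry in each row and column. Hence the generic rank of $(B-\lambda I)[S,T]$ is
$|S|$, and the slack is at least $t-a-|T|\ge g$.
\end{proof}

We use the regularity and counting lemmas in the following form
\cite[Chapter~2]{Zhao}. For every $\rho>0$ there is $M$ such that every large
graph has a partition into $k$ parts, with $1/\rho\le k\le M$ and sizes
differing by at most one, in which all but $\rho k^2$ pairs of parts are
$\rho$-regular. If $V_1,\dots,V_t$ are pairwise $\rho$-regular with densities
$d_{ij}$, and $X_i\subseteq V_i$, then the number of cliques with one vertex in
each $X_i$ differs from $\prod_{i<j}d_{ij}\prod_i|X_i|$ by at most
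$t^2\rho\prod_i|V_i|$.

\begin{lemma}[Representative cliques]\label{lem:packing}
Let $0<\varepsilon,\eta,d<1$, and let $t$ satisfy
$e^{-\varepsilon^2t/8}\le\eta/4$. There is $\gamma>0$ such that the following
holds for every large graph $G$ with minimum degree $\alpha n$. There are
disjoint $t$-sets $K_1,\dots,K_p$ covering all but at most $\varepsilon n/100$
vertices, such that every vertex $u$ satisfies
\begin{equation}\label{eq:good}
 |N(u)\cap K_i|\ge(\alpha-\varepsilon/2)t
\end{equation}
for all but at most $\eta p$ indices $i$. If $G$ is $(\gamma,d)$-dense, the sets
can be chosen to be cliques.
\end{lemma}
\begin{proof}
Put $\xi=\min(\eta/4,\varepsilon^2/2000)$. For every $R\subseteq V$ with
$|R|\ge\varepsilon n/100$, we first find a random $t$-set $K\subseteq R$ such
that
\begin{equation}\label{eq:binomial}
\begin{gathered}
 \text{for every }X\subseteq V,\text{ the law of }|K\cap X|\text{ is within}\\
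 \text{total variation distance }\xi\text{ of }
 \mathrm{Bin}\bigl(t,|X\cap R|/|R|\bigr).
\end{gathered}
\end{equation}
If cliques are not required, a uniform $t$-subset works.

Otherwise, take a regular partition of $G[R]$ with $\rho$ small in terms of
$\xi,d,t$. With $\gamma=\varepsilon/(200M)$, every pair of parts has density at
least $d$. Choose $t$ parts independently and uniformly. With probability at
least $1-2t^2\rho$, they are distinct and pairwise regular. In that case let
$K$ be a uniformly random clique with one vertex in each of them, and
otherwise let $K$ be any $t$-clique of $G[R]$. Apply the counting lemma with
each $X_i$ equal to $V_i\cap X$ or $V_i\setminus X$. It shows that, given
regular parts, the indicators of $X$ at the vertices of $K$ are arbitrarily
close in law to independent indicators with means $|V_i\cap X|/|V_i|$, once
$\rho$ is small. Averaging over the parts gives \eqref{eq:binomial}.

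Starting from $R_1=V$, choose $K_i\subseteq R_i$ in this way and put
$R_{i+1}=R_i\setminus K_i$. Stop when fewer than $\varepsilon n/100$ vertices
remain. Fix $u$, and put $\alpha_i=|N(u)\cap R_i|/|R_i|$. Then
\[
 \alpha_{i+1}-\alpha_i=\frac{t\alpha_i-|N(u)\cap K_i|}{|R_{i+1}|}.
\]
These increments are $O(1/n)$. The absolute values of their conditional means
sum to at most $200\xi/\varepsilon\le\varepsilon/10$. By Azuma's inequality,
$\alpha_i\ge\alpha-\varepsilon/4$ for all $i$, except with probability
$e^{-\Omega(n)}$.

Whenever this bound holds, Hoeffding's inequality shows that \eqref{eq:good}
fails with conditional probability at most
$e^{-\varepsilon^2t/8}+\xi\le\eta/2$. A second application of Azuma's
inequality and a union bound over $u$ finish the proof.
\end{proof}

\section{Cells from joins}\label{sec:joins}
An unrestricted dense graph may have bounded clique number, so
Theorem~\ref{thm:general} needs different cells. In this section
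$\Sigma=\{0,1\}$.

Let $J$ and $U$ be disjoint vertex sets, with all edges between them present.
A matrix on $J\cup U$ is \emph{matched} if it is a direct sum of symmetric
rank-one idempotents of order two, placed on a matching of all of $J$ into $U$,
and a diagonal $0$--$1$ matrix on the remaining vertices. Call a $0$--$1$
spectrum \emph{admissible} if both values occur at least $|J|$ times. Every
diagonal matrix with admissible spectrum is matched, since each vertex of $J$
can be paired with its own vertex of $U$ carrying the other value.

\begin{lemma}[Families on a join]\label{lem:join}
Let $J,Z$ be disjoint and completely joined, with $2\le|J|=\ell\le|Z|$. Suppose
that each vertex of $Z$ is nonadjacent to fewer than $\ell/2$ other vertices of
$Z$. For every admissible $\Lambda$, some full family on $J\cup Z$ contains all
matched matrices with spectrum $\Lambda$.
\end{lemma}
\begin{proof}
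We construct such a family $\cA(U,\Lambda)$ on $J\cup U$ for every
$U\subseteq Z$ with $|U|\ge\ell$, by induction on $|U|$. Note that $G[U]$ is
connected. We also prove that, whenever $w\in U$ and $\Lambda-\lambda$ is
admissible, $\cA(U,\Lambda)$ equals the family $\cA_{w,\lambda}$ obtained by
adding $w$ with eigenvalue $\lambda$ to $\cA(U-w,\Lambda-\lambda)$. This sum is
defined by Lemma~\ref{lem:diag}: the vertex $w$ has at least $|U|$ neighbors in
$J\cup(U-w)$, where the multiplicities are at most $|U|-1$.

\smallskip\noindent\emph{Case 1: $|U|\le\ell+1$.}
For a fixed matching, the generic matched matrix is transversal. To see this,
let $X$ be supported on the nonedges and commute with it. The block of $X$
between two matching edges is diagonal, as $J$ is completely joined to $U$. It
is zero because the diagonal entries of the two idempotents are generically
distinct. If there is an unmatched vertex, its column of $X$ lies in an
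eigenspace of the matched part and vanishes on $J$, so it is also zero.

Now conjugate matched matrices by the rotations in the coordinate plane of an
edge $ww'$ of $G[U]$. This gives an irreducible subset of
$\cO\cap L(J\cup U)$, and the rotation through $\pi/2$ exchanges the roles of
$w$ and $w'$. The transpositions along edges generate all permutations of $U$.
By (F1), all matched matrices therefore lie in one family $\cA(U,\Lambda)$.

Every edge between $J$ and $U$ belongs to some matching. An edge inside $U$ or
inside $J$ receives a nonzero entry from a generic rotation in its own plane.
So the family is full. When $|U|=\ell+1$, it shares a transversal matched
matrix with each $\cA_{w,\lambda}$, and hence equals it.

\smallskip\noindent\emph{Case 2: $|U|\ge\ell+2$.}
Each $\cA_{w,\lambda}$ is full, and every matched matrix lies in one of them.
It remains to show that they coincide. Let $ww'$ be an edge of $G[U]$, and let
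$\Lambda'=\Lambda-\lambda-\lambda'$ be admissible. The family
$\cA(U-w-w',\Lambda')$ controls $w$ and $w'$ by Lemma~\ref{lem:diag}, so we may
form its sum with $\cO(\{w,w'\},\{\lambda,\lambda'\})$.

For generic $A\in\cA(U-w-w',\Lambda')$, this sum contains the two transversal
matrices obtained from $A$ by placing $\lambda,\lambda'$ on $w,w'$ in either
order. By induction and (F1), the sum equals each of $\cA_{w,\lambda}$,
$\cA_{w',\lambda}$, $\cA_{w,\lambda'}$ and $\cA_{w',\lambda'}$. Every $\lambda$
for which $\Lambda-\lambda$ is admissible belongs to such a pair, and if both
values have this property we can take $\lambda'\ne\lambda$. Since $G[U]$ is
connected, all the families coincide.
\end{proof}

Suppose that vertices $y_1,\dots,y_j$ are added to a family with eigenvalues
alternately $0$ and $1$. For each $\lambda$, at least $(j-1)/2$ of them carry
the other value. Hence the slack for $w,u$ increases by at least
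\begin{equation}\label{eq:alternate}
 \frac{j-1}{2}-|\{i\le j:y_i\notin N(w)\}|-|\{i\le j:y_i\notin N(u)\}|.
\end{equation}

\begin{lemma}[A cell system above four fifths]\label{lem:joincells}
For $0<\varepsilon<1/5$ there are $t,g,\eta$ satisfying \eqref{eq:constants}
such that every large graph with $\delta\ge(4/5+\varepsilon)n$ has a cell
system in which each cell has $t/2$ zeros and $t/2$ ones.
\end{lemma}
\begin{proof}
Let $k$ be large in terms of $\varepsilon$, and put
\[
 h=2\lceil20/\varepsilon\rceil k,\qquad t=6k+h,\qquad g=k,\qquad
 \eta=2te^{-\varepsilon^2k}.
\]
Since $\beta$ does not depend on $k$, condition \eqref{eq:constants} holds.

Choose a vertex $v$ uniformly. Then choose $z_1,\dots,z_{4k},y_1,\dots,y_h$
independently and uniformly from $N(v)$. Declare a vertex $u$ good if
\begin{align*}
 |\{i:z_i\notin N(u)\}|&\le k-2\varepsilon k,\\
 |\{i\le j:y_i\notin N(u)\}|&\le(1/4-\varepsilon/2)j+\varepsilon k/2
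 \qquad(1\le j\le h).
\end{align*}
Each sample lies outside $N(u)$ with probability at most $1/4-\varepsilon$. By
Hoeffding's inequality, a fixed vertex is bad with probability at most
$te^{-\varepsilon^2k}$. The same bound holds for each sampled vertex, by
conditioning on its value.

Put $r=4k+h$. There are at most $n^r$ sample sequences, the vertex $v$ is a
common neighbor of the sequence, and each outcome has probability at most
$n^{-1}(2/n)^r$. So the sequence has fewer than $n^{2/3}$ common neighbors with
probability at most $2^rn^{-1/3}$.

Condition on the event that the sampled vertices are distinct, are all good,
and have at least $n^{2/3}$ common neighbors. This event has probability at
least $1/2$. Let $J$ be a uniformly random set of $2k$ common neighbors, and
put $Z=\{z_1,\dots,z_{4k}\}$. The two probability bounds required of a cell
system now hold for the vertex set $J\cup Z\cup\{y_1,\dots,y_h\}$.

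Lemma~\ref{lem:join} gives a full family $\cA_0$ on $J\cup Z$ with $3k$ zeros
and $3k$ ones that contains all matched matrices. A good vertex has more than
$3k$ neighbors in $Z$, so $\cA_0$ controls it by Lemma~\ref{lem:diag}.

Let $u$ be good and let $w$ be one of the $y_i$. In the definition of
$\sigma(\cA_0;w,u)$ we have $S\subseteq Z$ and $|S|\le k$. A matched matrix
pairing as many vertices of $S$ as possible with vertices of $T\cap J$ shows
that the rank term is at least $\min(|S|,|T\cap J|)$. Thus
\[
 \sigma(\cA_0;w,u)\ge3k-\max(|S|,|T\cap J|)-|T\cap Z|\ge2\varepsilon k.
\]

Add $y_1,\dots,y_h$ with alternating eigenvalues. By \eqref{eq:alternate}, the
first $j$ additions change the slack of two good vertices by at least
$\varepsilon j-\varepsilon k-1/2$. The slack for $y_{j+1}$ and a good vertex is
therefore at least $\varepsilon k-1/2>1$. By Lemma~\ref{lem:extend}, every good
vertex remains controlled, and in particular each addition is defined.

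The final family is full and contains a diagonal matrix. For any two good
vertices its slack is at least
$-12k+\varepsilon h-\varepsilon k-1/2\ge k=g$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\alpha=\delta/n$. We may assume that $\alpha>\varepsilon$ and $d<1$.
Choose $t\ge16/\varepsilon$ so large that
\[
 \eta=\frac{16^{-320/\varepsilon}}{64t}
 \qquad\text{satisfies}\qquad e^{-\varepsilon^2t/8}\le\eta/4.
\]
Put $g=\lceil\varepsilon t/8\rceil$ and
$a=\lceil(\alpha-3\varepsilon/4)t\rceil$. Then \eqref{eq:constants} holds, and
$a+g\le(\alpha-\varepsilon/2)t$.

Take $K_1,\dots,K_p$ from Lemma~\ref{lem:packing}. In case (i) they are
cliques. In case (ii), make them cliques by adding at most $tn/2$ edges, and
work in the resulting graph.

Let $\Lambda$ have multiplicities at most $\delta-\varepsilon n$, which is at
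most $ap$. Assign arbitrary elements of $\Lambda$ to the uncovered vertices.
List the other elements with equal values consecutive, and deal them cyclically
to the cliques. Each clique receives at most $a$ copies of any value. By
Lemma~\ref{lem:clique}, each clique becomes a cell, and a uniformly chosen
clique is a cell system. Proposition~\ref{prop:seed} gives a full sum of $s$ of
these cells that controls every vertex.

Order the other cliques at random. Fix a vertex $u$ and an integer $k\ge1$, and
put $j=\lfloor\beta(s+k)\rfloor+1$. The probability that $u$ is bad for at
least $j$ of the first $k$ cliques is at most
\[
 2^k(2\eta)^j\le2^k\,16^{-(s+k)}\le8^{-(s+k)}.
\]
The sum over all $u$ and $k$ is less than one. Hence there is an order in
which, at every stage with $r=s+k$ cells, each vertex is bad for at most
$2\beta r$ of them.

Add the cells in this order. By \eqref{eq:cells}, every pair of vertices has
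slack at least $0.7gr>t$ at each stage. Lemma~\ref{lem:extend} shows inductively
that all vertices remain controlled, so each new sum is defined.

Once all cliques have been added, every slack is at least
$0.7gp\ge\varepsilon n/25$. Add the at most $\varepsilon n/100$ uncovered
vertices one at a time. By \eqref{eq:super}, each of them lowers the slack by
at most $2$, so Lemma~\ref{lem:extend} continues to apply. We obtain a full
family on $V$ with spectrum $\Lambda$. It contains an SSP matrix with the
required graph.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:general}]
Lemma~\ref{lem:joincells} and Proposition~\ref{prop:seed} give a full family on
$ts=O(\log^2n)$ vertices with equally many zeros and ones. It controls every
vertex, and every pair has slack at least $0.7gs$.

Order the remaining vertices at random. For each $u$, at most one fifth of them
lie outside $N(u)$. By Hoeffding's inequality for sampling without replacement,
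more than $j/4+gs/4$ of the first $j$ lie outside $N(u)$ with probability at
most $e^{-gs/10}$. Since $s\ge(\log_2n)^2$, some order avoids all these events.

Add the vertices in this order, with eigenvalues $0,1,0,1,\dots$. By
\eqref{eq:alternate}, every slack stays at least $0.2gs-1/2>1$.
Lemma~\ref{lem:extend} applies at each step, and we obtain a full family on $V$
with $\lfloor n/2\rfloor$ ones.
\end{proof}

\section{Sharpness and an obstruction at two thirds}\label{sec:sharp}
\begin{proposition}[Sharpness]\label{prop:sharp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If a $\delta$-regular graph strongly realizes a spectrum with
multiplicities $m_i$, then $\sum m_i^2\le(\delta+1)n$. In particular, the
spectrum has at least $n/(\delta+1)$ distinct values.
\item For $n\ge3$, some graph with $n-2$ missing edges and
$\delta=\lfloor(n-1)/2\rfloor$ has $q(G)\ge3$.
\item Let $6$ divide $n$. At least $n/24$ edges must be added to two disjoint
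copies of $K_{n/2}$ before the graph strongly realizes a spectrum with three
values of multiplicity $n/3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) is the usual dimension count. The symmetric matrices commuting with
the given matrix form a space of dimension $\sum m_i(m_i+1)/2$. By SSP, they
are determined by their $n+\delta n/2$ entries on the diagonal and the edges.

For (ii), take a clique of order $n-2$ and two further nonadjacent vertices
$u,v$. Join one clique vertex to both, and divide the others as evenly as
possible between $N(u)$ and $N(v)$. Every $A\in\cS(G)$ has $A_{uv}=0$ and
$(A^2)_{uv}\ne0$, so it satisfies no quadratic equation.

For (iii), suppose that $k$ edges are added, and let $D$ be the set of their
endpoints. An eigenvector vanishing on $D$ restricts to a vector of the same
eigenspace on each clique. If vectors $x,y$ of one eigenspace vanish on $D$ and
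are supported on different cliques, then $xy^\top+yx^\top$ violates SSP unless
one of them is zero. So each eigenspace has a subspace of dimension at least
$n/3-2k$ supported on a single clique. Two eigenvalues use the same clique,
which gives $2(n/3-2k)\le n/2$.
\end{proof}

Thus $\delta-\varepsilon n$ cannot be replaced by $\delta+\varepsilon n$ in
Theorem~\ref{thm:main}(i), the linear bound in Theorem~\ref{thm:main}(ii) has
the right order, and the constant $1/2$ in Corollary~\ref{cor:dirac} is optimal
even without SSP. The next proposition completes the proof of
Theorem~\ref{thm:general}. It also shows that the density hypothesis of
Theorem~\ref{thm:main}(i) cannot be omitted.

\begin{proposition}[An independent cutset]\label{prop:twothirds}
Let $V_1,V_2$ be cliques and $V_3$ an independent set, each of order
$n/3\ge2$. Put no edges between $V_1$ and $V_2$, and join each of them to $V_3$
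by all edges except a perfect matching. The resulting graph has
$\delta=2n/3-2$ and no SSP matrix with two distinct eigenvalues.
\end{proposition}
\begin{proof}
After an affine change, a matrix in $\cS(G)$ with two eigenvalues has the form
\[
 R=\begin{bmatrix}A_1&0&B_1\\0&A_2&B_2\\B_1^\top&B_2^\top&D\end{bmatrix},
 \qquad R^2=I,
\]
with $D$ diagonal. Therefore
\[
 B_1B_2^\top=0,\qquad A_iB_i=-B_iD,\qquad
 B_1^\top B_1+B_2^\top B_2=I-D^2.
\]
Let $\theta$ be a diagonal entry of $D$, and let $Q\subseteq V_3$ be the set of
positions where it occurs. The columns of $B_i$ are nonzero, so $\theta^2<1$.
Let $C_i$ consist of the columns of $B_i$ indexed by $Q$. Then
$A_iC_i=-\theta C_i$, and these columns are orthogonal to the other columns of
$B_i$, which belong to other eigenvalues of $A_i$. It follows that
\[
 C_1C_2^\top=0,\qquad C_i^\top C_i=(1-\theta^2)P_i,
\]
where $P_1,P_2$ are complementary orthogonal projectors on $\R^Q$.

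Put $r_i=\rank P_i$. Both ranks are positive, so $|Q|\ge2$. Distinct columns of
$C_i$ have different zero patterns, so in fact $r_1,r_2\ge2$. The matrices
$Z=P_1ZP_2$ form a space of dimension $r_1r_2$, and they all have trace zero.
Requiring a zero diagonal imposes at most $r_1+r_2-1<r_1r_2$ conditions. Choose
a nonzero such $Z$ with zero diagonal.

Define a symmetric matrix $X$ by
\[
 X[Q,Q]=Z+Z^\top,\qquad
 X[V_1,V_2]=X[V_2,V_1]^\top=\frac{C_1ZC_2^\top}{1-\theta^2},
\]
with all other entries zero. It is nonzero and supported on the nonedges. On
the blocks $V_1\times Q$ and $V_2\times Q$, both $RX$ and $XR$ equal $C_1Z$ and
$C_2Z^\top$, respectively. On $V_1\times V_2$ both equal $-\theta X[V_1,V_2]$,
and on $Q\times Q$ both equal $\theta(Z+Z^\top)$. Apart from the transposes of
these, all other blocks vanish. Hence $RX=XR$, and $R$ does not have SSP.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}
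For graphs without large sparse pairs, the minimum degree determines up to
$o(n)$ how large all multiplicities can be guaranteed to be at once, and the
threshold for two eigenvalues is $n/2$. Sparse pairs can obstruct SSP at higher
degrees, but a linear number of additional edges always removes the
obstruction. The results are asymptotic, and the constants obtained from the
regularity lemma are very large.

Two problems remain. The first is to determine the threshold for SSP
projectors in unrestricted graphs, which Theorem~\ref{thm:general} places
between $2/3$ and $4/5$. The second concerns $q$ itself.
Proposition~\ref{prop:twothirds} excludes only SSP realizations, so it is still
possible that $\delta\ge(1/2+\varepsilon)n$ forces $q(G)=2$ for every large
graph.

\end{document}
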